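\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vp}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMe}{\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\SH}{\mathbf{SH}}
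\newcommand{\D}{\mathbf{D}}
\newcommand{\HL}{\mathbf{H}\Lambda}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{On the motive of a commutative group scheme with optimal denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Voevodsky motive of a semiabelian variety with first Betti number $N$ is the sum of the symmetric powers of its $1$-motive as soon as $N!$ is invertible. The decomposition extends to any noetherian base of finite dimension and lifts to the plus part of the motivic stable homotopy category. It respects the Hopf algebra structure once $(N+1)!$ is invertible. Both bounds are optimal.
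\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article determines which primes have to be inverted for the motive of a commutative group scheme to become a sum of symmetric powers.

Consider first a complex semiabelian variety $G$ of \emph{type $(g,r)$}, that is, an extension of an abelian variety of dimension $g$ by a torus of rank $r$. Put $N=2g+r$. The homology of $G(\C)$ is an exterior algebra on $N$ generators, and the multiplication $[m]$ acts on $H_i$ by $m^i$. One can therefore write the K\"unneth projectors as linear combinations of $[0],\dots,[N]$, at the cost of inverting $N!$. The same denominator is needed to define the symmetrizers in degrees at most $N$.

Ancona, Enright-Ward and Huber \cite{AEH} lifted this picture to motives with rational coefficients. They consider the sheaf with transfers $M_1(G)$ represented by $G$ and the tautological map $\alpha_G:M(G)\to M_1(G)$, and they prove that the maps $\vp^n_G=\alpha_G^{\ox n}\circ\Delta^n$ identify $M(G)$ with $\bigoplus_n\Sym^nM_1(G)$. Integral motives carry much torsion which cohomology does not see. Our first result says that this torsion forces no further denominator. Throughout, $\Lambda$ is a subring of $\Q$, and motives are taken for the Nisnevich topology.

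\begin{introtheorem}\label{IntroField}
Let $G$ be a semiabelian variety of type $(g,r)$ over a perfect field $k$, and let $N=2g+r$. If $N!$ is invertible in $\Lambda$, then
\[\vp_G:M(G)\longrightarrow\bigoplus_{n=0}^N\Sym^nM_1(G)\]
is an isomorphism in $\DMe(k,\Lambda)$.
\end{introtheorem}

The characteristic of $k$ need not be invertible in $\Lambda$. The second result allows a general base $S$, and replaces motivic cohomology by the sphere spectrum. Let $\SH(S)^+_\Lambda$ be the plus part of the $\Lambda$-local motivic stable homotopy category, and let $M_S(G)$ be the image in it of $\Sigma^\infty G_+$.

\begin{introtheorem}\label{IntroBase}
Let $S$ be a noetherian scheme of finite dimension and $N\geq2$. Let $G$ be a semiabelian scheme over $S$ whose fibres satisfy $2g_s+r_s\leq N$.
\begin{enumerate}
\item If $N!$ is invertible in $\Lambda$, there is a canonical decomposition $M_S(G)=\bigoplus_{i=0}^N\h_i(G)$ in $\SH(S)^+_\Lambda$, natural in $G$ and compatible with base change, and a canonical graded isomorphism of algebras
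\[\vp:M_S(G)\longrightarrow\bigoplus_{n=0}^N\Sym^n\h_1(G)\ .\]
\item If $(N+1)!$ is invertible in $\Lambda$, then $\Sym^{N+1}\h_1(G)=0$, the map $\vp$ is an isomorphism of Hopf algebras, and $[m]$ acts on $\h_i(G)$ by $m^i$.
\end{enumerate}
\end{introtheorem}

Theorem \ref{ThmBase} is slightly more general, as it allows unipotent parts in the fibres. The decomposition passes to all oriented cohomology theories, such as motivic cohomology, homotopy $K$-theory and algebraic cobordism. For an abelian scheme of relative dimension $g$ over a smooth variety, we obtain the Beauville decomposition of the Chow groups over $\Z[1/(2g)!]$, whatever the dimension of the base.

The third result shows that no prime can be spared.

\begin{introtheorem}\label{IntroSharp}\leavevmode
\begin{enumerate}
\item Let $g,r\geq0$ and $N=2g+r$, and suppose that $N!$ is not invertible in $\Lambda$. There is a semiabelian variety $G$ of type $(g,r)$ over a field $k$ of characteristic zero such that
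\[(\vp_G^n)_n:M(G)\longrightarrow\bigoplus_{n=0}^NM_1(G)^{\ox n}\]
has no left inverse in $\DMe(k,\Lambda)$. If $g\geq1$, one can arrange that $M(G)$ is not a direct summand of any finite sum of tensor powers of $M_1(G)$.
\item Suppose that $(N+1)!$ is not invertible in $\Lambda$. There is a torus $G$ of rank $N$ over a smooth complex variety $S$ such that the coalgebra $\Sigma^\infty G_+\in\SH(S)_\Lambda$ has no grading in which the reduced part occupies the degrees $1,\dots,N$. If $N$ is even, there is also such an abelian scheme of relative dimension $N/2$.
\end{enumerate}
\end{introtheorem}

This optimality concerns the formula by symmetric powers and the multiplicativity. We do not determine the smallest ring over which a bare direct sum decomposition exists. That ring can be smaller, as elliptic curves show.

\medskip

With rational coefficients, the case of abelian schemes is due to Deninger and Murre \cite{DM} and K\"unnemann \cite{Ku}, following Beauville \cite{Be}. The theorem of \cite{AEH} was extended to a general base, and to possibly disconnected fibres, by Ancona, Huber and Pepin Lehalleur \cite{AHP}. For $\Lambda=\Q$, Theorem \ref{IntroBase} is contained in their work.

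Earlier bounds on the denominators concern the abelian case. Hasan, Hassan, Lin, Manivel, McBeath and Moonen \cite{HHL} construct a Fourier transform and the Beauville decomposition over $\Z[1/(2g+d+1)!]$ for abelian schemes over a smooth variety of dimension $d$, under a liftability hypothesis in positive characteristic. Kahn \cite{Ka} constructs the Deninger--Murre projectors in \emph{\'etale} Chow groups. Apart from the characteristic, he needs no denominator over a separably closed field and at most $(2g)!$ over a smooth base. The closest predecessor of Theorem \ref{IntroBase} is due to Liu \cite{Liu}. For an abelian variety over $\mathbb R$ he obtains the Deninger--Murre decomposition over $\Z[1/(2g)!]$, lifts it to $\SH(\mathbb R)^+$, and also describes the minus part. For general groups, Rosas-Soto \cite{Ro} studies a variant of $\vp_G$ in \'etale motives, with homotopy fixed points in place of symmetric powers. On the negative side, Petrov and Skorobogatov \cite{PS} show that the integral Hochschild--Serre spectral sequence of an abelian surface need not degenerate.

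\medskip

The proof in \cite{AEH} rests on the conservativity of the $\ell$-adic realization on Kimura finite motives, which says nothing about torsion. We replace it by a criterion for Hopf algebras: $\vp$ is an isomorphism if the maps $[m]$ have the expected generalized eigenvalues and the projection to degree one is additive. For abelian varieties we verify this by carrying out the Fourier argument of \cite{Be,DM} in $K_0$. We return to Chow groups only in codimension $g$, where this costs only $(g-1)!$. We then add copies of $\Gm$ by means of the Gysin triangle used in \cite{AEH}. Locally at a prime $\ell>N$, a transfer argument leaves only tori of rank $\ell-1$, which we compactify by a projective space. Finally we check the result over a base on fibres, as in \cite{AHP}, using a conservativity argument of Bachmann \cite{Ba}.

Section \ref{secnot} fixes the setting and introduces weights. Section \ref{secmain} states the main technical theorem. Section \ref{secspecial} proves it in three special cases, and Section \ref{secproof} deduces the general case together with Theorems \ref{IntroField} and \ref{IntroBase}. Section \ref{seccons} gives applications, and Section \ref{secsharp} proves Theorem \ref{IntroSharp}. The criterion for Hopf algebras is proved in Appendix \ref{apphopf}.

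\section{Notations and generalities}\label{secnot}

\subsection{Motivic spectra}
Let $S$ be a noetherian scheme of finite dimension. We write $\SH(S)_\Lambda$ for the category of $\Lambda$-local objects of $\SH(S)$. If $1/2\in\Lambda$, it is the product of a plus part and a minus part, the plus part being the one on which the Hopf map $\eta$ vanishes \cite[\S16.2]{CD}. For $X$ smooth of finite type over $S$, the object $M_S(X)$ is compact.

For an endomorphism $x$ of an object $X$, we write $X[x^{-1}]$ for the homotopy colimit of $X\xrightarrow{x}X\xrightarrow{x}\cdots$. If $X$ is compact, then $X[x^{-1}]=0$ if and only if $x$ is nilpotent. If $n!$ is invertible in $\Lambda$, then $\Sym^nX$ is the image of the projector $\frac1{n!}\sum_{\sigma\in\mathcal S_n}\sigma$ on $X^{\ox n}$.

\subsection{Motives over a field}
Let $k$ be a field. The symbol $\D(k)$ denotes either the homotopy category of modules over the motivic cohomology spectrum $\HL$, or, if $k$ is perfect, Voevodsky's category $\DM(k,\Lambda)$. The latter contains $\DMe(k,\Lambda)$ as a full subcategory \cite{Vo3}. We write $M(X)$ for the motive of a smooth $k$-scheme, $\Mt(X)$ for the reduced motive if $X$ is pointed, and $M(X/U)$ for the cone of $M(U)\to M(X)$ if $U\subset X$ is open. This cone is functorial in the pair $(X,U)$. Groups are pointed by their unit.

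In both cases we use only the following standard facts; see \cite{Vo1,Vo2,MVW,De,CD} and \cite[\S4]{Ho}.
\begin{itemize}
\item[(D1)] The object $M(X)$ is compact, and $\Hom(M(X),\Lambda(i)[j])$ is motivic cohomology. For $i=1$ it is $\mathcal O(X)^\times\ox\Lambda$ if $j=1$, it is $\Pic(X)\ox\Lambda$ if $j=2$, and it vanishes otherwise. The group $\Hom(M(X/U),\Lambda(1)[2])$ is the free $\Lambda$-module on the prime divisors of $X$ which do not meet $U$.
\item[(D2)] The direct summands of the objects $M(X)(i)[2i]$, with $X$ smooth and projective, generate a full additive subcategory equivalent to the rigid category of covariant Chow motives. The projective bundle formula holds. If $Z\subset X$ is smooth and closed of codimension $c$, the Thom class gives $M(X/(X\smallsetminus Z))\cong M(Z)(c)[2c]$.
\item[(D3)] For a finite separable extension $f:\Spec L\to\Spec k$, the left adjoint $f_\sharp$ of the base change $f^*$ is also its right adjoint, and $f_\sharp f^*X=M(L)\ox X$, where $M(L)=M(\Spec L)$. If $Y\to X$ is finite \'etale of degree invertible in $\Lambda$, then $M(Y)\to M(X)$ has a section.
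\end{itemize}

\subsection{Weights}
Let $R$ be the $\Lambda$-algebra with basis $[0],[1],[2],\dots$ and product $[m][n]=[mn]$. For $i\geq0$ let $\chi_i:R\to\Lambda$ be the character $[m]\mapsto m^i$, with $0^0=1$. Suppose that $N\geq1$ and that $N!$ is invertible in $\Lambda$. The Vandermonde matrix $(m^i)_{0\leq m,i\leq N}$ is then invertible over $\Lambda$. Hence there are linear combinations $e_0,\dots,e_N$ of $[0],\dots,[N]$ with
\begin{equation}\label{vandermonde}
\chi_j(e_i)=\delta_{ij}\qquad(0\leq i,j\leq N)\ .
\end{equation}

\begin{definition}
An \emph{$R$-object} of a $\Lambda$-linear pseudo-abelian category is an object $X$ with an algebra homomorphism $R\to\End(X)$. It has \emph{weights in} a finite set $I$ of non-negative integers if every element of $\bigcap_{i\in I}\ker\chi_i$ acts nilpotently. It has \emph{weight $i$} if it has weights in $\{i\}$, that is, if all $[m]-m^i$ act nilpotently.
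\end{definition}

We let $[m]$ act diagonally on tensor products. The product of objects of weights $i$ and $j$ then has weight $i+j$.

\begin{lemma}\label{weights}
Suppose that $N!$ is invertible in $\Lambda$.
\begin{enumerate}
\item An equivariant morphism between objects of distinct weights $i,j\in[0,N]$ is zero.
\item An $R$-object with weights in $[0,N]$ has a unique equivariant decomposition $X=\bigoplus_{i=0}^NX_i$ with $X_i$ of weight $i$. The projector onto $X_i$ is the action of an element $x_i\in R$ with $\chi_j(x_i)=\delta_{ij}$ for $0\leq j\leq N$.
\item Consider an exact triangle of $R$-objects and equivariant maps. If two of its terms have weights in $[0,N]$, so does the third. In that case the parts of weight $i$ form an exact triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $e_i$ is invertible in weight $i$ and nilpotent in weight $j$. This also gives the uniqueness in (2). Let $J=\bigcap_{i=0}^N\ker\chi_i$ and let $J'$ be the annihilator of $X$. The surjection of commutative rings $R/(J\cap J')\to R/J\cong\Lambda^{N+1}$ has nil kernel. So the standard idempotents lift to a complete orthogonal system, represented by elements $x_i\in R$. The image of $x_i$ has weight $i$ because $([m]-m^i)x_i\in J$.

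For (3), an endomorphism of an exact triangle which vanishes on two terms has square zero on the third. This gives the first claim. For the second, choose $x_i$ for the direct sum of the three terms, and recall that a direct summand of an exact triangle is exact.
\end{proof}

By uniqueness, every $\Lambda$-linear functor preserves the decomposition in (2).

\section{Main theorem}\label{secmain}

\subsection{The statement}
Let $G$ be a semiabelian variety over $k$. The motive $M(G)$ is a commutative and cocommutative Hopf algebra, with multiplication $\mu$ and comultiplication $\Delta$. It is an $R$-object through the endomorphisms $[m]$ of $G$.

If $k$ is perfect, the sheaf represented by $G$ has natural transfers \cite[proof of Lemma 3.2]{SS} and is homotopy invariant \cite[Lemme 3.3.1]{Or}. Its tensor product with $\Lambda$ is an object $M_1(G)$ of the heart of the homotopy $t$-structure on $\DMe(k,\Lambda)$. The identity of $G$ defines a natural map $\alpha_G:M(G)\to M_1(G)$, with $\alpha_G\circ M(f)=f$ for $f\in G(X)$. In particular $\alpha_G\circ[m]=m\alpha_G$.

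\begin{theorem}\label{MainThm}
Let $G\neq0$ be a semiabelian variety of type $(g,r)$ over a field $k$. Let $N=2g+r$, and suppose that $N!$ is invertible in $\Lambda$.
\begin{itemize}
\item[(a)] The object $M(G)\in\D(k)$ has weights in $[0,N]$. Write $\h_i(G)=M(G)_i$.
\item[(b)] The projection $p:M(G)\to\h_1(G)$ is \emph{additive}, meaning that $p\circ\mu$ vanishes on $\Mt(G)\ox\Mt(G)$.
\item[(c)] If $k$ is perfect and $\D(k)=\DM(k,\Lambda)$, then $\alpha_G$ restricts to an isomorphism $a_G:\h_1(G)\to M_1(G)$.
\end{itemize}
\end{theorem}

Once (a) is known, Lemma \ref{weights}(1) gives $\alpha_G=a_G\circ p$.

\subsection{First reductions}
\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{MainThm} for $\Lambda=\Z_{(\ell)}$, with $\ell>N$ prime. In that case one may replace $k$ by a finite separable extension of degree prime to $\ell$.
\end{lemma}
\begin{proof}
The three assertions state the vanishing of certain objects $M(G)[x^{-1}]$, of a morphism with compact source, and of a cone. They can be checked after localization at the maximal ideals of $\Lambda$, and they pass from $\Z_{(\ell)}$ to $\Q$. By (D3), base change along a separable extension of degree prime to $\ell$ is faithful, so it detects these vanishings too.
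\end{proof}

\section{Special cases}\label{secspecial}

We keep the hypotheses of Theorem \ref{MainThm}. In the first two cases we prove the following stronger form of (b):
\begin{itemize}
\item[(b$'$)] $\Hom(\Mt(G')\ox\Mt(G'),\h_1(G))=0$ for every semiabelian variety $G'$.
\end{itemize}
Recall that a pointed morphism from a semiabelian variety to $\Gm$, or to an abelian variety, is a homomorphism. Hence
\begin{equation}\label{rigidity}
\text{such a morphism on $G'\times G'$ is trivial if it is trivial on both axes.}
\end{equation}
For $G=\Gm$, the map $\alpha_G$ induces the usual isomorphism $\Mt(\Gm)=\Lambda(1)[1]\cong M_1(\Gm)$ of \cite[Theorem 4.1]{MVW}. By (D1), $[m]$ acts on $\Mt(\Gm)$ by $m$. With \eqref{rigidity}, this proves (a), (b$'$) and (c) for $\Gm$.

\subsection{Abelian varieties}
Let $A$ be an abelian variety of dimension $g\geq1$, so that $(2g)!$ is invertible. Let $\hat A$ be its dual, $P$ the normalized Poincar\'e bundle on $A\times\hat A$, and $\wp=c_1(P)$.

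For a smooth projective variety $X$, filter $K(X)=K_0(X)\ox\Lambda$ by the codimension of the support. The map $[Z]\mapsto[\mathcal O_Z]$ is a surjection $\CH^j(X)\ox\Lambda\to\gr^j_FK(X)$, compatible with proper push-forward and flat pull-back. For a line bundle $E$, multiplication by $[E]-1$ sends $F^j$ to $F^{j+1}$ and induces $c_1(E)$. By Riemann--Roch without denominators, the kernel of the surjection is killed by $(j-1)!$ \cite[Examples 15.1.5 and 15.3.6]{Fu}. In particular,
\begin{equation}\label{symbol}
\CH^g(A\times A)\ox\Lambda\cong\gr_F^gK(A\times A)\ .
\end{equation}

\begin{proposition}\label{fourier}
The motive $M(A)$ has weights in $[0,2g]$, and $\wp$ induces an isomorphism
\[\h_1(A)\longrightarrow\h_1(\hat A)^\vee(1)[2]\ .\]
\end{proposition}
\begin{proof}
We have $(P-1)^{2g+1}=0$ in $K(A\times\hat A)$. Therefore
\[\lambda=\sum_{j=1}^{2g}\frac{(-1)^{j-1}}j(P-1)^j\qquad\text{satisfies}\qquad P^m=\sum_{i=0}^{2g}\frac{m^i\lambda^i}{i!}\quad(m\in\Z)\ .\]
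Let $q:A\times A\times\hat A\to A\times A$ be the projection. The indices $1$ and $2$ will denote pull-back along the two projections to $A\times\hat A$. For $m,n\in\Z$ let $f_{m,n}:A\times A\to A$ be the map $(a,b)\mapsto ma+nb$. The derived direct image of $P$ on $A$ is the skyscraper sheaf $\mathcal O_0$ placed in degree $g$ \cite[\S13]{Mu}. Base change and the biadditivity of $P$ give
\[f_{m,n}^*[\mathcal O_0]=(-1)^gq_*(P_1^mP_2^n)=\sum_{i,j=0}^{2g}m^in^j\kappa_{ij}\ ,\qquad\kappa_{ij}=\frac{(-1)^g}{i!\,j!}\,q_*(\lambda_1^i\lambda_2^j)\ .\]
The left side is zero for $(m,n)=(0,0)$. Otherwise $f_{m,n}$ is flat. So the left side always lies in $F^g$, and its class under \eqref{symbol} is $z_{m,n}=f_{m,n}^*(o)$, where $o\in\CH_0(A)$ is the class of the origin. Applying \eqref{vandermonde} in both variables, we find that every $\kappa_{ij}$ lies in $F^g$. Let $c_{ij}\in\CH^g(A\times A)\ox\Lambda$ be its class. Then
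\[z_{m,n}=\sum_{i,j=0}^{2g}m^in^jc_{ij}\ .\]
The cycle $z_{m,-1}$ is the graph of $[m]$. Hence $x\in R$ acts on $M(A)$ by $\sum_i\chi_i(x)\pi_i$, where $\pi_i=\sum_j(-1)^jc_{ij}$. This shows that $M(A)$ has weights in $[0,2g]$ and that $\pi_i$ is the projector onto $\h_i(A)$.

We now compute $\pi_1$. Let $1\leq t\leq2g$. As $t$ is invertible in $\Lambda$, the map $[t]=\sum t^i\pi_i$ is an automorphism of $M(A)$. From $[t]_*[t]^*o=t^{2g}o=[t]_*(t^{2g}o)$ we get $[t]^*o=t^{2g}o$. Thus $z_{tm,tn}=t^{2g}z_{m,n}$, and this also holds for $t=0$. Comparing coefficients gives
\[(t^{i+j}-t^{2g})\,c_{ij}=0\qquad(0\leq t\leq2g)\ .\]
For $i+j<2g$, the linear combination of these relations given by $e_{2g}$ reads $c_{ij}=0$. For $i+j>2g$ we have $\kappa_{ij}\in F^{i+j-g}\subset F^{g+1}$, so again $c_{ij}=0$. For $i+j=2g$ the class of $q_*(\lambda_1^i\lambda_2^j)$ is $q_*(\wp_1^i\wp_2^j)$. We conclude that
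\begin{equation}\label{pione}
\pi_1=\frac{(-1)^{g+1}}{(2g-1)!}\,q_*(\wp_1\wp_2^{2g-1})\ .
\end{equation}

By (D2), the cycles $\wp$ and $(-1)^{g+1}\wp^{2g-1}/(2g-1)!$ define morphisms
\[u:M(A)\to M(\hat A)^\vee(1)[2]\ ,\qquad v:M(\hat A)^\vee(1)[2]\to M(A)\ .\]
Formula \eqref{pione} says that $vu=\pi_1$. The same formula for $\hat A$ says that $uv$ is the transpose of the projector onto $\h_1(\hat A)$. Hence $u$ and $v$ induce inverse isomorphisms between the images of these two projectors.
\end{proof}

\begin{proposition}\label{abelian}
Assertions \textup{(a)}, \textup{(b$'$)} and \textup{(c)} hold for $A$.
\end{proposition}
\begin{proof}
We have just seen (a). Let $X$ be smooth and connected. By Proposition \ref{fourier}, the group $\Hom(M(X),\h_1(A)[j])$ is the part of weight one of
\[\Hom(M(X\times\hat A),\Lambda(1)[2+j])\]
for the action of $R$ through $\hat A$. We compute it by (D1). The group $\mathcal O(X\times\hat A)^\times=\mathcal O(X)^\times$ has weight $0$. The group $\Pic(X\times\hat A)$ has a filtration whose graded pieces are $\Pic(X)$, $A(X)$ and a subgroup of the geometric N\'eron--Severi group of $\hat A$. On these $[m]$ acts by $1$, $m$ and $m^2$ respectively. A point $f\in A(X)$ corresponds to the class $(f\times\id)^*\wp=u\circ M(f)$. As $2\leq2g$, it follows that $f\mapsto p\circ M(f)$ induces an isomorphism
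\[A(X)\ox\Lambda\cong\Hom(M(X),\h_1(A))\ ,\]
and that $\Hom(M(X),\h_1(A)[j])=0$ for $j\neq0$. With \eqref{rigidity} this gives (b$'$). Since $a_A\circ p\circ M(f)=f$, it also shows that $a_A$ is an isomorphism on cohomology sheaves, which is (c).
\end{proof}

\subsection{Groups with split torus part}
\begin{proposition}\label{split}
Assertions \textup{(a)}, \textup{(b$'$)} and \textup{(c)} hold if the maximal torus of $G$ is split.
\end{proposition}
\begin{proof}
We use induction on $r$. Abelian varieties and $\Gm$ have been treated, so there remains the case of an exact sequence
\[1\to\Gm\to G\to H\to1\]
in which the assertions hold for $H$. Let $\LL=G\times^{\Gm}\A^1$ be the associated line bundle on $H$, so that $G$ is the complement of its zero section. For $m\geq1$, the formula $(x,t)\mapsto(mx,t^m)$ extends $[m]$ to $\LL$. Letting $[0]$ act by zero, and using $M(\LL)\cong M(H)$, we get an exact triangle of $R$-objects
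\begin{equation}\label{gysin}
\Mt(G)\to\Mt(H)\to M(\LL/G)\to\Mt(G)[1]\ .
\end{equation}
The Thom isomorphism is the composition
\[M(\LL/G)\xrightarrow{\ \Delta\ }M(\LL)\ox M(\LL/G)\xrightarrow{\ \id\ox\tau\ }M(H)(1)[2]\ ,\]
where $\tau$ is the class of the zero section. The pull-back of this divisor under $[m]$ is its $m$-th multiple. So the action of $[m]$ on $M(\LL/G)$ corresponds to $m$ times its action on $M(H)$. As $M(H)$ has weights in $[0,N-1]$, the object $M(\LL/G)$ has weights in $[1,N]$. Lemma \ref{weights}(3) now gives (a).

The part of weight one of $M(\LL/G)$ is $\h_0(H)(1)[2]$. The inclusion of the fibre over $0\in H$ identifies it with $M(\A^1/\Gm)\cong\Mt(\Gm)[1]$. By the naturality of the boundary map, the part of weight one of \eqref{gysin} yields an exact triangle
\[\h_1(\Gm)\to\h_1(G)\to\h_1(H)\to\h_1(\Gm)[1]\]
whose first two maps come from the given homomorphisms. This proves (b$'$).

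In the situation of (c), the outer terms lie in the heart of the homotopy $t$-structure, so the triangle is a short exact sequence of sheaves. The maps $a_{\Gm},a_G,a_H$ form a morphism from it to
\[0\to M_1(\Gm)\to M_1(G)\to M_1(H)\to0\ .\]
This sequence is exact for the Nisnevich topology by Hilbert's Theorem 90. The five lemma gives (c).
\end{proof}

\subsection{A torus of rank $\ell-1$}
Let $\ell$ be a prime, $\Lambda=\Z_{(\ell)}$ and $N=\ell-1$. Let $f:\Spec L\to\Spec k$ be a cyclic extension of degree $\ell$. Put $W=\Res_{L/k}\Gm$ and $T=W/\Gm$. Base change to $L$ is not conservative, so this torus needs an argument of its own.

\begin{proposition}\label{cyclic}
Theorem \ref{MainThm} holds for $T$.
\end{proposition}
\begin{proof}
Let $\mathcal I\subset\D(k)$ be the localizing subcategory generated by the image of $f_\sharp$. If $f^*X=0$, then by adjunction there is no non-zero morphism from an object of $\mathcal I$ to $X$. Hence
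\begin{equation}\label{induced}
X\in\mathcal I\ \text{ and }\ f^*X=0\quad\Longrightarrow\quad X=0\ .
\end{equation}

The torus $T$ is open in the projective space $\PP\cong\PP^N_k$ of lines in $L$. Over $L$, its complement is the union of the $\ell$ coordinate hyperplanes. For $1\leq j\leq N$, let $Z_j\subset\PP$ be the smooth stratum on which exactly $j$ coordinates vanish. Its geometric components are permuted freely by $\Gal(L/k)$, so $Z_j$ admits a morphism to $\Spec L$. By (D2), the object $C=M(\PP/T)$ is an iterated extension of the $M(Z_j)(j)[2j]$. Therefore $C\in\mathcal I$.

For $m\geq1$ the map $x\mapsto x^m$ extends $[m]$ to $\PP$. Letting $[0]$ act by zero, we get an exact triangle of $R$-objects
\begin{equation}\label{compactify}
\Mt(T)\to\Mt(\PP)\to C\to\Mt(T)[1]\ .
\end{equation}
The powers of the hyperplane class $h$ identify $\Mt(\PP)$ with $\bigoplus_{i=1}^N\Lambda(i)[2i]$. Since $[m]^*h=mh$, the $i$-th summand has weight $i$. By Proposition \ref{split} and Lemma \ref{weights}(3), the object $f^*C$ has weights in $[0,N]$. Applying \eqref{induced} to the objects $C[x^{-1}]$, we see that the same is true of $C$, and hence of $\Mt(T)$. This proves (a).

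Over $L$, the part of weight one of \eqref{compactify} reads
\[\Lambda(1)[1]^{\oplus N}\to\Lambda(1)[2]\to f^*C_1\ .\]
The first map vanishes, so $f^*C_1\cong\Lambda(1)[2]^{\oplus\ell}$. By (D1), the group $\Hom(f^*C,\Lambda(1)[2])$ is free on the $\ell$ hyperplanes. As $[m]$ acts on it by $m$, it equals $\Hom(f^*C_1,\Lambda(1)[2])$. Thus the hyperplanes define an isomorphism $f^*C_1\to\Lambda(1)[2]^{\oplus\ell}$. This isomorphism is the base change of the map $C_1\to M(L)(1)[2]$ adjoint to one of the hyperplanes. By \eqref{induced}, that map is an isomorphism too. We obtain an exact triangle
\begin{equation}\label{weightone}
M(L)(1)[1]\to\h_1(T)\xrightarrow{\ h\ }\Lambda(1)[2]\to M(L)(1)[2]\ .
\end{equation}

By (D3) and \eqref{rigidity} we have $\Hom(\Mt(T)^{\ox2},M(L)(1)[1])=0$. Since $\Pic(\PP\times\PP)\to\Pic(T\times T)$ is surjective, the group $\Hom(\Mt(T)^{\ox2},\Lambda(1)[2])$ is a quotient of $\Hom(\Mt(\PP)^{\ox2},\Lambda(1)[2])=0$. So \eqref{weightone} gives (b).

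For (c), use the exact sequence of Nisnevich sheaves with transfers
\[0\to M_1(\Gm)\to M_1(W)\to M_1(T)\to0\ .\]
Its middle term is $f_*M_1(\Gm)=M(L)(1)[1]$. Hence the cone of the boundary map $\partial:M_1(T)\to\Lambda(1)[2]$ lies in $\mathcal I$. The composition $\partial\circ\alpha_T$ is the class of the $\Gm$-torsor $W\to T$, which is the restriction of $\pm h$. By \eqref{weightone}, the cone of $\partial\circ a_T$ also lies in $\mathcal I$. By the octahedral axiom, so does the cone of $a_T$. It vanishes over $L$ by Proposition \ref{split}, hence over $k$ by \eqref{induced}.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

\subsection{Over a field}
\begin{proof}[Proof of Theorem \ref{MainThm}]
By Lemma \ref{reduction} we may assume that $\Lambda=\Z_{(\ell)}$ with $\ell>N$. Passing to the fixed field of a Sylow subgroup, we may also assume that the Galois group acts on the cocharacter lattice $\Xi$ of the maximal torus through an $\ell$-group $\Gamma\subset\mathrm{GL}(\Xi)$. If $\Gamma$ is trivial, Proposition \ref{split} applies.

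Otherwise $\Gamma$ has a central element of order $\ell$, which forces $r\geq\ell-1$. As $2g+r<\ell$, we get $g=0$ and $r=\ell-1$. The central element makes $\Xi$ a projective module of rank one over $\Z[\zeta_\ell]$. Then $\Gamma$ embeds into $\Q(\zeta_\ell)^\times$, so it has order $\ell$. Let $L$ be the splitting field of $G$, and let $T$ be the torus of Proposition \ref{cyclic}. The cocharacter lattice of $T$ is $\Z[\zeta_\ell]$.

The module $\Xi$ has a free submodule whose index $d$ is prime to $\ell$ and invertible in $k$. This gives an \'etale isogeny $\psi:T\to G$ of degree $d$, and an isogeny $\psi'$ with $\psi'\psi=[d]$ and $\psi\psi'=[d]$. The map $M(\psi)$ has a section by (D3). It has a left inverse because $[d]$ is invertible on each $\h_i(T)$. So $M(\psi)$ is an isomorphism of Hopf algebras. Clearly $M_1(\psi)$ is an isomorphism as well. The theorem for $G$ now follows from Proposition \ref{cyclic}.
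\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroField}]
We may assume $G\neq0$. By parts (a) and (b) of Theorem \ref{MainThm} and by Proposition \ref{criterion}, the maps $p^{\ox n}\circ\Delta^n$ identify $M(G)$ with $\bigoplus_{n=0}^N\Sym^n\h_1(G)$. We have $\alpha_G=a_G\circ p$, and $a_G$ is an isomorphism by part (c).
\end{proof}

\subsection{Over a base}
For a field $k$, let $\SH(k)_{\geq n}$ be the subcategory generated under homotopy colimits and extensions by the objects $\Sigma^\infty X_+(j)[j+n]$, with $X$ smooth and $j\in\Z$. These subcategories define the homotopy $t$-structure. They are preserved by field extensions, and $\SH(k)_{\geq n}\ox\SH(k)_{\geq n'}\subset\SH(k)_{\geq n+n'}$. By Morel's connectivity theorem their intersection is zero, over any field \cite[\S2.1]{Ho}. The next lemma is a variant of the conservativity argument of \cite{Ba}.

\begin{lemma}\label{conservative}
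Suppose that $1/2\in\Lambda$. Let $E\in\SH(k)^+_\Lambda$ lie in $\SH(k)_{\geq0}$. If $E\ox\HL=0$, then $E=0$.
\end{lemma}
\begin{proof}
Over the prime field, the sphere spectrum and $\mathbf H\Z$ are connective, and the unit map induces on $\underline\pi_0$ the projection $\underline K^{MW}_*\to\underline K^{MW}_*/\eta=\underline K^M_*$ (see \cite{Mo} and \cite[\S7]{Ho}). Hence the unit $\one^+$ of the $\Lambda$-local plus part has the same $0$-truncation $Q$ as $\HL$. After base change to $k$ we have exact triangles
\[U\to\one^+\to Q\ ,\qquad U'\to\HL\to Q\]
with $U,U'\in\SH(k)_{\geq1}$. Suppose that $E\in\SH(k)_{\geq n}$. Then $E\ox U$ and $E\ox Q\cong E\ox U'[1]$ lie in $\SH(k)_{\geq n+1}$, and therefore so does $E$. By induction $E$ lies in every $\SH(k)_{\geq n}$.
\end{proof}

\begin{theorem}\label{ThmBase}
Let $S$ be noetherian of finite dimension, let $N\geq2$, and let $N!$ be invertible in $\Lambda$. Let $G$ be a smooth separated commutative $S$-group scheme of finite type with connected fibres. Suppose that for each $s\in S$:
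\begin{itemize}
\item the abelian and toric ranks of the geometric fibre satisfy $2g_s+r_s\leq N$;
\item either $G_s$ is semiabelian, or $k(s)$ is perfect, or the characteristic of $k(s)$ is invertible in $\Lambda$.
\end{itemize}
Then $M_S(G)\in\SH(S)^+_\Lambda$ has weights in $[0,N]$, and the conclusions of Theorem \ref{IntroBase} hold with $\h_i(G)=M_S(G)_i$.
\end{theorem}
\begin{proof}
Put $k_s=k(s)$ in the first two cases of the second hypothesis, and let $k_s$ be the perfect closure of $k(s)$ otherwise. Let $F_s$ be base change to $k_s$ followed by the free $\HL$-module functor. It is an exact $\Lambda$-linear tensor functor which preserves sums.

The pull-backs to the points of $S$ are jointly conservative \cite[Proposition B.3]{BH}. Base change to the perfect closure is conservative once the characteristic is inverted \cite{EK}. With Lemma \ref{conservative} we get the following principle: an object $E$ built from objects $M_S(X)$ by sums, cones, tensor products and direct summands is zero if $F_sE=0$ for all $s$.

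Over $k_s$, the fibre of $G$ is an extension of a semiabelian variety $G'_s$ by a split unipotent group. The projection to $G'_s$ is a composition of $\mathbb G_a$-torsors, which are Zariski locally trivial. So $F_sM_S(G)\cong M(G'_s)$ as Hopf algebras.

Let $x\in R$ be killed by $\chi_0,\dots,\chi_N$. By Theorem \ref{MainThm}(a), every $F_s$ kills $M_S(G)[x^{-1}]$. Hence this object is zero and $x$ acts nilpotently. Thus $M_S(G)$ has weights in $[0,N]$. By Lemma \ref{weights}, its decomposition is natural in $G$ and compatible with base change.

The map $\vp$ of Appendix \ref{apphopf} is now defined, and $F_s(\vp)$ is the corresponding map for $M(G'_s)$. This is an isomorphism by Theorem \ref{MainThm}(b) and Proposition \ref{criterion}. So the cone of $\vp$ is zero.

To see that $\vp$ respects products, use the maps $\beta^n$ of Appendix \ref{apphopf}. For a morphism of algebras we need not assume that $p$ is additive: we take instead the graded map
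\[\beta=\bigoplus_{n=0}^N\tfrac1{n!}\,\beta^n:\bigoplus_{n=0}^N\Sym^n\h_1(G)\longrightarrow M_S(G)\ .\]
By Lemma \ref{halfinverse} the composition $\beta\vp$ is an automorphism, so $\beta$ is an isomorphism. Since $\mu(\beta^a\ox\beta^b)=\beta^{a+b}$, the product transported by $\beta$ is the shuffle product on $\Sym^a\ox\Sym^b$ whenever $a+b\leq N$. We give the sum of symmetric powers this transported algebra structure, and the isomorphism in part (1) of Theorem \ref{IntroBase} is understood to be $\beta^{-1}$. If $p$ is additive, the proof of Proposition \ref{criterion} shows that $\beta^{-1}=\vp$, and the products with $a+b>N$ vanish. By Proposition \ref{hopf}, this is the case when $(N+1)!$ is invertible, and that proposition gives part (2).
\end{proof}

\begin{remark}
\begin{enumerate}
\item If $N+1$ is a prime which is not invertible in $\Lambda$, we make no claim about the products $\h_a(G)\ox\h_b(G)\to M_S(G)$ with $a+b>N$. In all other cases $(N+1)!$ is invertible and they vanish.
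\item One cannot omit the passage to the plus part. The real realization of $\Sigma^\infty\Gm$ is the sphere spectrum, on which $[m]$ acts by $0$ for even $m$ and by $1$ for odd $m$. This action does not have weights in any finite set.
\end{enumerate}
\end{remark}

\section{Consequences}\label{seccons}

\subsection{Geometric motives and Chow motives}
\begin{corollary}
Let $G$ be a semiabelian variety of type $(g,r)$ over a field $k$, and let $\Lambda=\Z[1/(2g+r)!]$.
\begin{enumerate}
\item If $k$ is perfect, the Nisnevich sheaf $M_1(G)$ is a direct summand of $M(G)$. In particular it is a geometric motive.
\item If $G$ is an abelian variety, its Chow motive with coefficients in $\Lambda$ is $\bigoplus_{n=0}^{2g}\Sym^n\h_1(G)$, and $[m]$ acts on the $n$-th summand by $m^n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem \ref{MainThm}, Proposition \ref{criterion} and (D2).
\end{proof}

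\subsection{Oriented cohomology theories}
\begin{corollary}
Let $G/S$ be as in Theorem \ref{ThmBase}, with $(N+1)!$ invertible in $\Lambda$. For every oriented ring spectrum $E\in\SH(S)$,
\[E^{*,*}(G)\ox\Lambda=\bigoplus_{i=0}^NE_{(i)}\ ,\qquad E_{(i)}=\{z\mid[m]^*z=m^iz\text{ for all }m\in\Z\}\ .\]
The product of $E_{(i)}$ and $E_{(j)}$ lies in $E_{(i+j)}$ if $i+j\leq N$, and is zero otherwise.
\end{corollary}
\begin{proof}
The Hopf map acts by zero on $E$, so $E\ox\Lambda$ lies in the plus part. Apply Theorem \ref{ThmBase}. The summands are the stated eigenspaces by \eqref{vandermonde}, and the claim on products holds because the comultiplication is graded.
\end{proof}

For the Chow groups of an abelian scheme, the eigenspace decomposition alone does not require the prime $2g+1$.

\begin{corollary}
Let $A$ be an abelian scheme of relative dimension $g\geq1$ over a smooth variety $S$ over a field, and let $\Lambda=\Z[1/(2g)!]$. Then
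\[\CH^j(A)\ox\Lambda=\bigoplus_{i=0}^{2g}\{z\mid[m]^*z=m^iz\text{ for all }m\in\Z\}\ .\]
\end{corollary}
\begin{proof}
We work with $\HL$-modules over $S$. By Theorem \ref{ThmBase}, the motives of $A$ and $\hat A$ have weights in $[0,2g]$. They are dualizable, as $A$ and $\hat A$ are smooth and proper over $S$. The class $\wp$ defines a map from the motive of $A$ to $\h_1(\hat A)^\vee(1)[2]$. By biadditivity and Lemma \ref{weights}(1), this map is additive and factors through the projection $p$ to $\h_1(A)$. The induced map on $\h_1(A)$ is an isomorphism on each fibre by Proposition \ref{fourier}, hence an isomorphism by \cite[Proposition B.3]{BH}. So $p$ is additive. By Proposition \ref{criterion}, $[m]$ acts on $\h_i(A)$ by $m^i$.
\end{proof}

\section{Optimality}\label{secsharp}

\subsection{Invariant tensors}
Let $V=\Z^N$, with basis $b_1,\dots,b_N$ and $N\geq2$. Let $E_{ij}$ be the elementary matrices, and put $\gamma_i=1+E_{iN}$ for $i<N$.

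\begin{lemma}\label{tensors}
Let $\ell\leq N$ be a prime. There is a power $d>1$ of $\ell$ with the following property. If $v\in(V/d)^{\ox N}$ and $w\in(V^\vee/d)^{\ox N}$ are fixed by all the $\gamma_i$, then $\langle w,v\rangle\equiv0\pmod\ell$.
\end{lemma}
\begin{proof}
Consider first invariant tensors $v\in V^{\ox N}$ and $w\in(V^\vee)^{\ox N}$. Taking logarithms, we see that they are killed by the elements $E_{iN}$ of the Lie algebra $\mathfrak{sl}_N$. The same then holds for their components under the diagonal torus, which are again integral. To compute $\langle w,v\rangle$ we may therefore assume that $v$ and $w$ are non-zero eigenvectors, with opposite characters $\nu=(\nu_1,\dots,\nu_N)$ and $-\nu$.

Both are highest weight vectors for the copy of $\mathfrak{sl}_2$ generated by $E_{iN}$ and $E_{Ni}$. This gives $\nu_i\geq\nu_N$ and $\nu_i\leq\nu_N$. Hence $\nu=(1,\dots,1)$, and $v$ and $w$ are also killed by the $E_{Ni}$. They are thus invariant under $\mathfrak{sl}_N$, so they are integer multiples of the antisymmetrizations of $b_1\ox\dots\ox b_N$ and of its dual. These two tensors pair to $N!$. We have shown that $\ell$ divides $\langle w,v\rangle$.

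Now choose $d$ so that it divides no non-zero elementary divisor of the linear map $(\gamma_i-1)_{i<N}$ on $V^{\ox N}\oplus(V^\vee)^{\ox N}$. Then a tensor which is invariant modulo $d$ is congruent modulo $\ell$ to an invariant tensor.
\end{proof}

\begin{lemma}\label{monodromy}
Let $g\geq1$, $r\geq0$, $N=2g+r$ and $d\geq2$. There are a function field $k$ over $\C$, a semiabelian variety $G/k$ of type $(g,r)$, and an identification $G[d](\bar k)=V/d$, such that the image of $\Gal(\bar k/k)$ contains all the $\gamma_i$.
\end{lemma}
\begin{proof}
The alternating form
\[\omega=b_{N-1}^\vee\wedge b_N^\vee+d\sum_{j=1}^{g-1}b^\vee_{r+2j-1}\wedge b^\vee_{r+2j}\]
on $V$ has radical $V_0=\langle b_1,\dots,b_r\rangle$. Choose $n\geq3$ prime to $d$. Let $\mathcal A\to Y$ be the universal family over a connected component of the complex moduli space of abelian varieties with a polarization of type $(V/V_0,\omega)$ and a level $n$ structure. Let $S$ be the $r$-fold fibre power of $\hat{\mathcal A}$ over $Y$. It carries the tautological extension $\mathcal G$ of $\mathcal A$ by $\Gm^r$.

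Identify the first homology of a fibre over the zero section $Y\subset S$ with $V$, so that $V_0$ is the homology of the torus. Loops in $Y$ act through the full congruence subgroup of level $n$ of $\mathrm{Sp}(V/V_0,\omega)$. Loops in a fibre of $S\to Y$ act through all of $1+\Hom(V/V_0,V_0)$, because the Chern class of the Poincar\'e bundle is a perfect pairing. So the monodromy group contains every automorphism of $(V,\omega)$ which is the identity on $V_0$ and on $V/n$.

Define endomorphisms of $V$ by $X_{N-1}(x)=\omega(b_{N-1},x)b_{N-1}$ and
\[X_i(x)=\omega(b_{N-1},x)b_i+\omega(b_i,x)b_{N-1}\qquad(i\leq N-2)\ .\]
They kill $V_0$, have square zero and isotropic image, and satisfy $\omega(X_ix,y)+\omega(x,X_iy)=0$. Hence $1+tX_i$ preserves $\omega$ for all $t\in\Z$. Moreover $X_i\equiv E_{iN}\pmod d$. If $t\equiv0\pmod n$ and $t\equiv1\pmod d$, then $1+tX_i$ lies in the monodromy group and reduces to $\gamma_i$ modulo $d$. Take $k=\C(S)$ and let $G$ be the generic fibre of $\mathcal G$. The claim follows because $\Gal(\bar k/k)$ surjects onto the \'etale fundamental group of $S$.
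\end{proof}

\subsection{The formula by symmetric powers}
\begin{proof}[Proof of Theorem \ref{IntroSharp}\textup{(1)}]
Let $\ell\leq N$ be a prime which is not invertible in $\Lambda$. Let $d$ be a power of $\ell$ and $k$ a function field over $\C$. \'Etale sheafification, reduction modulo $d$ and rigidity \cite[Theorem 9.35]{MVW} define a tensor functor $\rho$ from bounded above motivic complexes to the derived category of Galois modules over $\Z/d$. By the Kummer sequence, $\rho M_1(G)$ is the free $\Z/d$-module $G[d]$ placed in homological degree one. So $\rho(M_1(G)^{\ox n})$ is $G[d]^{\ox n}$ placed in degree $n$. The complex $\rho M(G)$ computes \'etale homology, so its homology in degree $N$ is $\bigwedge^NG[d]$.

Suppose that $M(G)$ is a direct summand of a finite sum of tensor powers of $M_1(G)$. Then $\bigwedge^NG[d]$ is a direct summand of a sum of copies of $G[d]^{\ox N}$. As $\Z/d$ is a local ring, there are Galois equivariant maps
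\begin{equation}\label{retract}
\textstyle\bigwedge^NG[d]\xrightarrow{\ v\ }G[d]^{\ox N}\xrightarrow{\ w\ }\bigwedge^NG[d]
\end{equation}
whose composition is a unit. For $g\geq1$, take $d$ from Lemma \ref{tensors} and $G$ from Lemma \ref{monodromy}. The $\gamma_i$ have determinant one, so \eqref{retract} contradicts Lemma \ref{tensors}.

For $g=0$, let $k=\C(t)$, $L=\C(t^{1/\ell})$, $W=\Res_{L/k}\Gm$ and $G=W\times\Gm^{r-\ell}$. Since $W$ is a retract of $G$, a left inverse of $(\vp^n_G)_{n\leq N}$ would give one of $(\vp^n_W)_{n\leq N}$. We would then get \eqref{retract} for $W$, with $d=\ell$ and with $\ell$ in place of $N$. But $W[\ell]^{\ox\ell}$ is a free $\F_\ell[\Gal(L/k)]$-module, and such a module has no direct summand of dimension one.
\end{proof}

\subsection{Multiplicativity}
\begin{proof}[Proof of Theorem \ref{IntroSharp}\textup{(2)}]
Let $\ell\leq N+1$ be a prime which is not invertible in $\Lambda$. If the grading exists, then $(\id-[0])^{\ox(N+1)}\circ\Delta^{N+1}$ vanishes, because its target lies in degrees greater than $N$. Applying the Betti realization, we get $\theta^{N+1}=0$ for every class $\theta\in H^*(G(\C),\F_\ell)$ which vanishes on the zero section. We construct $G$ and $\theta$ for which this fails.

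Let $G_0$ be the complex torus with cocharacter lattice $\Z[\zeta_\ell]$, with its action of $\mu_\ell$. In the abelian case take instead the Jacobian of $y^2=x^\ell+1$ if $\ell$ is odd, and an elliptic curve with the action of $\pm1$ if $\ell=2$. In each case the representation $H_1(G_0(\C),\mathbb R)$ has dimension $n$ with $1\leq n\leq N$, and has no non-zero invariant vector. Its Euler class in $H^n(B\mu_\ell,\F_\ell)$ is a non-zero multiple of a power of the polynomial generator, so it is not nilpotent.

Let $U=\A^c\smallsetminus\{0\}$, $S=U/\mu_\ell$ and $G=(G_0\times U)/\mu_\ell$. For $c$ large, the image $e\in H^n(S(\C),\F_\ell)$ of the Euler class satisfies $e^N\neq0$. Up to homotopy we may replace $G(\C)$ by the bundle of its maximal compact subgroups, which are $n$-dimensional tori. Let $z$ be the class of the zero section in the cohomology of this bundle, and put $\theta=z-e$. The restriction of $z$ to the zero section is $e$, so that of $\theta$ is zero. Hence $z\theta=0$, and $\theta^2=-e\theta$. Therefore $\theta^{N+1}=(-e)^N\theta$, whose integral along the fibres is $(-e)^N\neq0$.

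Finally, multiply $G$ by a split torus or a constant abelian scheme to reach the required dimension, and pull back $\theta$.
\end{proof}

\appendix
\section{Hopf algebras with bounded weights}\label{apphopf}

The results of this appendix are a truncated form of the classical structure theorem for Hopf algebras in characteristic zero, approached through power maps as in \cite{Pa} and \cite{Ku}.

Let $N\geq1$ with $N!$ invertible in $\Lambda$. Let $B$ be a commutative and cocommutative Hopf algebra in a $\Lambda$-linear pseudo-abelian symmetric tensor category. Write $\epsilon$ for its counit, $\mu^n$ and $\Delta^n$ for the iterated multiplication and comultiplication, and $B=\one\oplus\widetilde B$. The convolution powers $[m]=\id^{*m}$ are Hopf algebra endomorphisms, and they make $B$ an $R$-object. The map $R\to\End(B)$ respects convolution if we put $[m]*[n]=[m+n]$ in $R$. The binomial formula gives
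\begin{equation}\label{binomial}
\chi_n(x*y)=\sum_{j=0}^n\binom nj\chi_j(x)\chi_{n-j}(y)\ .
\end{equation}

Assume that $B$ has weights in $[0,N]$. Since $[0]$ is the projector onto $\one$, we have $B_0=\one$. Let $p:B\to B_1$ and $\iota:B_1\to B$ be the projection and the inclusion. For $n\geq0$ define equivariant maps
\[\vp^n=p^{\ox n}\circ\Delta^n:B\to B_1^{\ox n}\ ,\qquad\beta^n=\mu^n\circ\iota^{\ox n}:B_1^{\ox n}\to B\ .\]
For $n\leq N$, cocommutativity shows that $\vp^n$ factors through $\Sym^nB_1$. We obtain a map
\[\vp:B\longrightarrow\bigoplus_{n=0}^N\Sym^nB_1\ .\]
The \emph{truncated shuffle product} on the target is given on $\Sym^a\ox\Sym^b$ by the sum over all $(a,b)$-shuffles if $a+b\leq N$, and by zero otherwise. The comultiplication is given by the inclusions $\Sym^{a+b}\subset\Sym^a\ox\Sym^b$. These are the structure maps of the symmetric coalgebra of \cite[Appendix B]{AEH}.

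\begin{lemma}\label{halfinverse}
Let $n\leq N$. Then $\vp^n$ vanishes on $B_j$ for $j\neq n$, the map $\beta^n$ factors through $B_n$, and $\beta^n\vp^n$ restricts to an automorphism of $B_n$.
\end{lemma}
\begin{proof}
The object $B_1^{\ox n}$ has weight $n$, so the first two claims follow from Lemma \ref{weights}(1). Let $x_1\in R$ be as in Lemma \ref{weights}(2). Then $\beta^n\vp^n=(\iota p)^{*n}$ is the action of $x_1^{*n}$. By \eqref{binomial} we have $\chi_n(x_1^{*n})=n!$. So $\beta^n\vp^n-n!$ is nilpotent on $B_n$.
\end{proof}

We call $p$ \emph{additive} if $p\mu$ vanishes on $\widetilde B\ox\widetilde B$. Equivalently, $p\mu=p\ox\epsilon+\epsilon\ox p$.

\begin{proposition}\label{criterion}
If $p$ is additive, then $\vp$ is a graded isomorphism of algebras for the truncated shuffle product, and $[m]$ acts on $B_n$ by $m^n$ for all $m\in\Z$.
\end{proposition}
\begin{proof}
By additivity, $p\mu^j$ is the sum of the $j$ maps $\epsilon\ox\dots\ox p\ox\dots\ox\epsilon$. Since $\Delta^n$ is a morphism of algebras, it follows that
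\begin{equation}\label{shuffle}
\vp^n\circ\mu^j=\sum_{f:\{1,\dots,n\}\to\{1,\dots,j\}}\sigma_f\circ\bigl(\vp^{|f^{-1}(1)|}\ox\dots\ox\vp^{|f^{-1}(j)|}\bigr)\ ,
\end{equation}
where $\sigma_f$ is the shuffle which moves the $i$-th block to the positions $f^{-1}(i)$. For $j=2$ this says that $\vp$ respects products.

Now take $j=n\leq N$ and compose with $\iota^{\ox n}$. As $\vp^0\iota=\epsilon\iota=0$, only bijections $f$ contribute. Hence $\vp^n\beta^n=\sum_{\sigma\in\mathcal S_n}\sigma$, which is $n!$ on $\Sym^nB_1$. So $\vp^n:B_n\to\Sym^nB_1$ has the right inverse $\beta^n/n!$. It has a left inverse by Lemma \ref{halfinverse}.

Finally, additivity gives $p\circ[m]=mp$, and hence $\vp^n\circ[m]=m^n\vp^n$.
\end{proof}

\begin{proposition}\label{hopf}
If $(N+1)!$ is invertible in $\Lambda$, then $p$ is additive, $\Sym^{N+1}B_1=0$, and $\vp$ is an isomorphism of Hopf algebras.
\end{proposition}
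\begin{proof}
We may regard $B$ as having weights in $[0,N+1]$, with $B_{N+1}=0$. Lemma \ref{halfinverse} then gives $\vp^{N+1}=0$ and $\beta^{N+1}=0$. The identities
\[(\vp^a\ox\vp^b)\circ\Delta=\vp^{a+b}\ ,\qquad\mu\circ(\beta^a\ox\beta^b)=\beta^{a+b}\]
show that $\vp^n$ and $\beta^n$ vanish for all $n>N$. With Lemma \ref{halfinverse} we get $p\beta^n=0$ for all $n\geq2$. For $1\leq a,b\leq N$, the map $\beta^a\ox\beta^b$ is a split epimorphism onto $B_a\ox B_b$, so $p\mu$ vanishes on $B_a\ox B_b$. Thus $p$ is additive.

Proposition \ref{criterion}, applied with $N+1$, shows that $\vp$ is an isomorphism of algebras and that $\Sym^{N+1}B_1\cong B_{N+1}=0$. The first identity above, together with the vanishing of $\vp^n$ for $n>N$, says that $\vp$ respects the comultiplication.
\end{proof}

\end{document}
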